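\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{colo}{Corollary}

\def\va{\varepsilon}
\def\E{\mathbf{E}}
\def\R{{\mathbb R}}
\def\ls{\leqslant}
\def\gs{\geqslant}

\begin{document}
\title{\bf A short proof of Bednorz's inequality\\ for minorizing metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bednorz proved that the H\"older constant of a continuous function with respect to a
minorizing metric is bounded by an Orlicz norm of its difference quotients, for Young
functions which need not grow exponentially. We give a short elementary proof of this
theorem under its original hypotheses. A volume count shows that in a greedily chosen
net few pairs of points are close. An induction shows that a function which is
controlled on these pairs, and on the links between consecutive nets, is Lipschitz on
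each net. Ordinary chaining then gives the result.
\end{abstract}

\section{Introduction}

By a Young function we mean an increasing convex function
$\varphi:[0,\infty)\to[0,\infty)$, normalized by $\varphi(0)=0$ and $\varphi(1)=1$.
For a Young function $\psi$ we write $\psi_+=\max\{\psi-1,0\}$, and for a probability
measure $\nu$ and a measurable function $h$ we put
$$
|h|^{\nu}_{\psi_+}:=\inf\Big\{a>0:\ \int\psi_+\Big(\frac{|h|}{a}\Big)\,d\nu\ls1\Big\}.
$$
We say that $\psi\in\nabla'$ with constant $r>1$ if $\psi(x)\psi(y)\ls\psi(rxy)$ for all
$x,y\gs1$.

Throughout, $(T,d)$ is a compact metric space carrying a Borel probability measure $m$.
Closed and open balls are written $B(x,\va)$ and $B^\circ(x,\va)$. The minorizing metric
associated with $m$ and $\varphi$ is
$$
\tau_{m,\varphi}(s,t):=\max_{x\in\{s,t\}}\int_0^{d(s,t)}
\varphi^{-1}\Big(\frac1{m(B(x,\va))}\Big)\,d\va .
$$
It may be infinite, and then an upper bound by a multiple of it is regarded as void.
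For $f:T\to\R$ we let $f^d(u,v):=|f(u)-f(v)|/d(u,v)$, where $0/0=0$.

Minorizing metrics are due to Kwapie\'n and Rosi\'nski \cite{KR}, who worked with Young
functions of exponential growth. Bednorz \cite[Theorem 1]{B07} extended their result as
follows. His theorem covers, for instance, $\varphi(x)=x^p$ and $\psi(x)=x^q$ with
$1\ls p<q$.

\begin{theo}\label{main}
Suppose that the Young functions $\varphi,\psi$ satisfy, for some $R>1$ and some integer
$n_0\gs1$,
\begin{gather}
\varphi(R^k)^2\ls\varphi(R^{k-1})\,\varphi(R^{k+1})\quad\text{for all integers }k\gs1,
\label{conv}\\
S:=\sum_{k=0}^\infty\frac{\varphi(R^k)}{\psi(R^{k+n_0})}<\infty.\label{summ}
\end{gather}
Then there are a constant $0<K<\infty$, depending only on $(\varphi,\psi)$, and a Borel
probability measure $\nu$ on $T\times T$ such that every continuous $f:T\to\R$ satisfies
\begin{equation}\label{claim1}
|f(s)-f(t)|\ls K\,|f^d|^{\nu}_{\psi_+}\,\tau_{m,\varphi}(s,t),\qquad s,t\in T.
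\end{equation}
If moreover $\psi\in\nabla'$ with constant $r$, then
\begin{equation}\label{claim2}
\sup_{s,t\in T}\psi_+\Big(\frac{|f(s)-f(t)|}{Kr\,\tau_{m,\varphi}(s,t)}\Big)
\ls\int_{T\times T}\psi_+(f^d)\,d\nu .
\end{equation}
\end{theo}

We recall the consequence for processes, cf.\ \cite[Corollary 1]{B07}. As in
\cite[Section 3]{B06}, an expected supremum over $T$ is understood as the least upper
bound of the expected maxima over finite subsets of $T$.

\begin{colo}
Assume \eqref{conv} and \eqref{summ}, and let $X(t)$, $t\in T$, be a process such that
$\E\psi(X^d(u,v))\ls1$ for all $u,v\in T$. Then
$$
\E\sup_{s,t\in T}\frac{|X(s)-X(t)|}{2K\tau_{m,\varphi}(s,t)}\ls1,
$$
and if $\psi\in\nabla'$ with constant $r$, then
$$
\E\sup_{s,t\in T}\psi\Big(\frac{|X(s)-X(t)|}{2Kr\,\tau_{m,\varphi}(s,t)}\Big)\ls1 .
$$
\end{colo}

\begin{proof}
We use Talagrand's reduction \cite[proof of Theorem 2.3]{Tal}. After subtracting
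$X(t_0)$ for a fixed $t_0$, every $X(t)$ is integrable. Given a finite $F\subset T$, take
increasing finite $\sigma$-fields $\mathcal G_n$ which generate $\sigma(X(t):t\in F)$, and
let $X_n(t)=\E(X(t)\,|\,\mathcal G_n)$. By Jensen's inequality $X_n$ satisfies the same
increment condition, so its path is Lipschitz on each atom of positive probability, and
$\E\int\psi_+(X_n^d)\,d\nu\ls1$. Convexity gives
$|h|^\nu_{\psi_+}\ls1+\int\psi_+(|h|)\,d\nu$ and $\psi(x/2)\ls(1+\psi_+(x))/2$. Hence
\eqref{claim1} and \eqref{claim2} yield the two bounds for $X_n$. Martingale convergence
and Fatou's lemma yield them for $X$ on $F$.
\end{proof}

The aim of this paper is a simpler proof of Theorem \ref{main}. The argument of
\cite{B07}, which builds on \cite{B06}, composes operators of averaging over balls. It
follows the supports of the compositions by a doubly indexed family of enlarged radii,
stops the chains from $s$ and $t$ at a level defined through these supports, bounds the
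cost of reaching that level by a backward recursion, and compares the two averages
there. We need none of these steps. Their place is taken by a count of pairs in a finite
net (Lemma \ref{count}) and by an induction showing that $f$ is Lipschitz on each net
(Lemma \ref{lip}). Only values of $f$ at points are used, and $\nu$ is an explicit sum of
point masses.

Several ingredients are borrowed. From \cite{B06,B07} we keep the radii $r_k$, the idea
of comparing distances at level $k$ with $r_{k-1}$ so that \eqref{conv} applies, and the
passage from \eqref{claim1} to \eqref{claim2}. Our nets are a version for measures of the
density nets of Chan, Dinitz and Gupta \cite{CDG}. Joining a point to its close
neighbours and to a nearest point of the coarser net follows the distance oracles and
emulators of Thorup and Zwick \cite{TZ05,TZ06}, and Lemma \ref{lip} is modelled on their
stretch estimates. These two constructions have already been combined for finite
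networks, see \cite{CDG,DDP}. The last chaining step is standard. Bednorz
\cite[Section 3]{B14} carries it out along nets for Young functions of exponential type,
where one can afford to use all pairs of net points. Everything we need is proved below.

\section{Notation and Preliminaries}

\noindent{\bf Young functions}
\smallskip

\noindent
By convexity a Young function satisfies $A\psi(x)\ls\psi(Ax)$ for $A\gs1$. In particular
it is a strictly increasing bijection of $[1,\infty)$.

\begin{lema}\label{young}
If $\psi\in\nabla'$ with constant $r$, then
$\psi_+(|h|^\nu_{\psi_+}/r)\ls\int\psi_+(|h|)\,d\nu$.
\end{lema}

\begin{proof}
Since $(a-1)(b-1)\ls ab-1$ for $a,b\gs1$, we have $\psi_+(x)\psi_+(y)\ls\psi_+(rxy)$ for
all $x,y\gs0$. We may suppose that $I:=\int\psi_+(|h|)\,d\nu$ is finite. For every
$y>\psi^{-1}(1+I)$ we get $\int\psi_+(|h|/(ry))\,d\nu\ls I/\psi_+(y)\ls1$. Thus
$|h|^\nu_{\psi_+}\ls r\psi^{-1}(1+I)$.
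\end{proof}

\noindent{\bf The main construction}
\smallskip

\noindent
Condition \eqref{conv} says that the ratios $\varphi(R^{k+1})/\varphi(R^k)$ are
nondecreasing. This property and \eqref{summ} both survive when $R$ is replaced by a
positive integer power of $R$, so from now on we assume $R\gs26$. For $k\gs0$ and
$x\in T$ put $N_k:=\varphi(R^k)$ and
$$
r_k(x):=\min\{\va\gs0:\ m(B(x,\va))\gs1/N_k\},\qquad B_k(x):=B(x,r_k(x)).
$$
The minimum exists because $m(B(x,\va))$ is right continuous in $\va$. We have
$r_{k+1}\ls r_k$ and
\begin{equation}\label{mass}
m\big(B^\circ(x,r_k(x))\big)\ls1/N_k\ls m(B_k(x)).
\end{equation}

\begin{lema}\label{net}
For each $k\gs0$ there is a set $T_k\subset T$ of at most $N_k$ points such that the balls
$B_k(u)$, $u\in T_k$, are disjoint and $d(x,T_k)\ls3r_k(x)$ for all $x\in T$.
\end{lema}

\begin{proof}
We choose the points one at a time. Call $x$ \emph{free} if $B_k(x)$ is disjoint from
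$B_k(u)$ for every $u$ chosen so far. While free points remain, let $\rho$ be the infimum
of $r_k$ over them, and choose a free $u$ with $r_k(u)\ls2\rho$.

Such a point exists even if $\rho=0$. Indeed, take free points $x_n$ with
$r_k(x_n)\to0$. Since $m(\limsup_nB_k(x_n))\gs1/N_k$, some $u$ lies in $B_k(x_n)$ for
infinitely many $n$. For these $n$ we have $B_k(x_n)\subset B(u,2r_k(x_n))$. So
$r_k(u)=0$, and $u$ is free because $B_k(u)=\{u\}\subset B_k(x_n)$.

The chosen balls are disjoint, so by \eqref{mass} no free point is left after at most
$N_k$ steps. Given $x\in T$, let $u$ be the point on whose choice $x$ ceased to be free.
Then $r_k(u)\ls2r_k(x)$ and $B_k(u)$ meets $B_k(x)$, whence $d(x,u)\ls3r_k(x)$.
\end{proof}

Let $\pi_kx$ be a point of $T_k$ nearest to $x$. For $k\gs1$ we join each point of $T_k$
to the preceding net and to its close neighbours in $T_k$:
$$
E_k:=\{(u,\pi_{k-1}u):u\in T_k\}\cup\{(u,v)\in T_k\times T_k:\ 0<2d(u,v)<r_{k-1}(u)\}.
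$$

\begin{lema}\label{count}
For $k\gs1$ we have $|E_k|\ls2N_{k+1}$.
\end{lema}

\begin{proof}
Fix $u\in T_k$ and consider the points $v\in T_k$ with $0<2d(u,v)<r_{k-1}(u)$. As
$u\notin B_k(v)$, we have $r_k(v)<d(u,v)$, and so $B_k(v)\subset B^\circ(u,r_{k-1}(u))$.
The balls $B_k(v)$ are disjoint, so by \eqref{mass} there are at most $N_k/N_{k-1}$ such
points. Therefore, by \eqref{conv},
\[
|E_k|\ls N_k\Big(1+\frac{N_k}{N_{k-1}}\Big)\ls\frac{2N_k^2}{N_{k-1}}\ls2N_{k+1}.\qedhere
\]
\end{proof}

\section{Proof of Theorem 1}

We first consider a continuous function $f$ such that
\begin{equation}\label{edge}
|f(u)-f(v)|\ls R^kd(u,v)\quad\text{for all }k\gs1\text{ and }(u,v)\in E_k .
\end{equation}

\begin{lema}\label{lip}
If \eqref{edge} holds, then $f$ is $24R^k$-Lipschitz on $T_k$ for every $k\gs0$.
\end{lema}

\begin{proof}
We use induction on $k$. The set $T_0$ is a single point, since $N_0=1$. Let $k\gs1$ and
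let $u,v\in T_k$ be at distance $\delta>0$. If $(u,v)$ or $(v,u)$ belongs to $E_k$, we
apply \eqref{edge}. Otherwise $r_{k-1}(u)$ and $r_{k-1}(v)$ are at most $2\delta$. By
Lemma \ref{net} the points $u'=\pi_{k-1}u$ and $v'=\pi_{k-1}v$ then satisfy
$d(u,u')\ls6\delta$ and $d(v,v')\ls6\delta$, so $d(u',v')\ls13\delta$. Applying
\eqref{edge} to $(u,u')$ and $(v,v')$, and the induction hypothesis to $u',v'$, we get
$$
|f(u)-f(v)|\ls12R^k\delta+24R^{k-1}\cdot13\delta\ls24R^k\delta,
$$
because $R\gs26$.
\end{proof}

\begin{lema}\label{chain}
If \eqref{edge} holds, then $|f(s)-f(t)|\ls240R\,\tau_{m,\varphi}(s,t)$ for all $s,t\in T$.
\end{lema}

\begin{proof}
We may suppose that $\delta:=d(s,t)>0$ and $\tau:=\tau_{m,\varphi}(s,t)<\infty$. Let
$x\in\{s,t\}$ and $\Phi_x(\va):=\varphi^{-1}(1/m(B(x,\va)))$. If $\va<r_k(x)$, then
$R^k\ls\Phi_x(\va)$. Summing a geometric progression, we obtain
$$
\sum_{k\gs0}R^k\min\{\delta,r_k(x)\}=\int_0^\delta\sum_{k:\,r_k(x)>\va}R^k\,d\va
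\ls2\int_0^\delta\Phi_x(\va)\,d\va\ls2\tau .
$$
In particular $r_k(x)\to0$, so $\pi_kx\to x$. Let $c\gs0$ be the first index for which
$r_c(s)\ls\delta$ and $r_c(t)\ls\delta$. Then
\begin{equation}\label{level}
\sum_{k\gs c}R^kr_k(x)\ls2\tau,\qquad R^{c-1}\delta\ls\tau .
\end{equation}
The second bound holds for $c=0$ since $\Phi_x\gs1$. For $c\gs1$ it holds since
$r_{c-1}(y)>\delta$ for some $y\in\{s,t\}$, and then $\Phi_y\gs R^{c-1}$ on $(0,\delta)$.

Put $u=\pi_{k+1}x$ and $v=\pi_kx$. Then $d(u,\pi_ku)\ls d(u,v)\ls6r_k(x)$, and so
$d(\pi_ku,v)\ls12r_k(x)$. Since $(u,\pi_ku)\in E_{k+1}$, condition \eqref{edge} and
Lemma \ref{lip} give
$$
|f(\pi_{k+1}x)-f(\pi_kx)|\ls(6R^{k+1}+288R^k)\,r_k(x)\ls18R^{k+1}r_k(x).
$$
We sum over $k\gs c$. By \eqref{level} and the continuity of $f$, this yields
$|f(x)-f(\pi_cx)|\ls36R\tau$ for $x=s,t$. Finally $d(\pi_cs,\pi_ct)\ls7\delta$, so
Lemma \ref{lip} and \eqref{level} give
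$$
|f(\pi_cs)-f(\pi_ct)|\ls168R^c\delta\ls168R\tau .
$$
The three bounds add up to $240R\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Writing $\delta_e$ for the unit mass at $e\in T\times T$, define
$$
\nu:=\frac1Z\sum_{k\gs1}\frac1{\psi(R^{k+1+n_0})}\sum_{e\in E_k}\delta_e,
\qquad Z:=\sum_{k\gs1}\frac{|E_k|}{\psi(R^{k+1+n_0})}.
$$
Lemma \ref{count} and \eqref{summ} show that $0<Z\ls2S$, so $\nu$ is a probability
measure. Put $A:=\max\{1,4S\}$.

Let $f$ be any continuous function, and let $a>0$ satisfy $\int\psi_+(f^d/a)\,d\nu\ls1$.
Then $\int\psi(f^d/a)\,d\nu\ls2$. Keeping a single term of this integral, we find that
for each $e\in E_k$
$$
\psi\big(f^d(e)/a\big)\ls2Z\,\psi(R^{k+1+n_0})\ls\psi(AR^{k+1+n_0}).
$$
Thus $f/(aAR^{n_0+1})$ satisfies \eqref{edge}. We apply Lemma \ref{chain} to it and take
the infimum over $a$. This proves \eqref{claim1} with
$$
K=240\,AR^{n_0+2}.
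$$
Inequality \eqref{claim2} follows from \eqref{claim1} and Lemma \ref{young} with $h=f^d$.
\end{proof}

\end{document}
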